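\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\PP}{\mathbb P}

\begin{document}

\title{Non-homogeneous self-similar spectral measures on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the existence problem for singular self-similar spectral measures on $\R$ whose contraction ratios cannot be made equal. We first give explicit strongly separated systems with ratios $\pm N^{-1}$ and $\pm N^{-2}$ whose natural measures have orthonormal bases of exponentials. Each of these measures is singular with respect to every homogeneous self-similar measure, and none has a nontrivial convolution factorization. We then construct, for every $k\ge1$, a singular spectral self-similar measure with positive ratios such that any system generating its support needs at least $k+1$ ratios of different moduli. In both families the dimensions are dense in $(0,1)$.
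\end{abstract}

\section{Introduction}

Write $e(t)=e^{2\pi it}$. A compactly supported Borel probability measure $\mu$ on $\R$ is \emph{spectral} if $\{e(\lambda x):\lambda\in\Lambda\}$ is an orthonormal basis of $L^2(\mu)$ for some $\Lambda\subset\R$, which is then a \emph{spectrum} of $\mu$. The subject began with the conjecture of Fuglede \cite{F} that Lebesgue measure on a set in $\R^n$ has an orthogonal basis of exponentials exactly when the set tiles by translations. The conjecture is false in general \cite{T} and true for convex bodies \cite{LM}.

Jorgensen and Pedersen \cite{JP} discovered that a singular continuous measure can be spectral. Their example is a Cantor measure generated by two maps of ratio $1/4$, and self-similar measures have been the main source of examples ever since. This paper concerns self-similar measures whose maps contract at different rates.

\subsection{Spectral measures with unequal contraction ratios}

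An \emph{iterated function system} (IFS) is a finite family of maps $f_i(x)=r_ix+t_i$ with $0<|r_i|<1$. Given weights $p_i>0$ with sum $1$, there are a unique nonempty compact set $E$ and a unique probability measure $\mu$ such that
\[
E=\bigcup_i f_i(E),\qquad \mu=\sum_i p_i\,(f_i)_*\mu ,
\]
and $E$ is the support of $\mu$ \cite{H}. They are the \emph{attractor} and the \emph{self-similar measure}. The \emph{strong separation condition} (SSC) means that the sets $f_i(E)$ are pairwise disjoint. We call the IFS \emph{homogeneous} if all the $|r_i|$ are equal, so the signs may differ. A self-similar set or measure is homogeneous if some homogeneous IFS generates it. Throughout, $D_n=\{0,1,\dots,n-1\}$, and $\oplus$ denotes a sum of sets in which representations are unique.

Much is known when the maps have a common ratio. Hadamard triples generate spectral measures, by \L aba and Wang \cite{LW} on the line and by Dutkay, Haussermann and Lai \cite{DHL} in all dimensions. Consecutive digit sets were settled in \cite{D,DHLau}, and product-form digit sets were studied in \cite{AW,AL}. Liu, Wang and Zheng \cite{LWZ} characterized spectrality for all digit sets $D_N\oplus mD_L$. Lu \cite{Lu} proved that, for integer digits, the ratio of a spectral measure is the reciprocal of an integer. Systems with ratios $\pm\rho$ were treated by Wu \cite{Wu} and by Liu and Wang \cite{LiuW}, who reduce them to systems with the single ratio $\rho$. All these measures are homogeneous, and all are infinite convolutions.

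For ratios of different moduli, the results known to us are negative. The closest work is that of Mao and Wu \cite{MW1,MW2}, whose stated aim in \cite{MW2} was to construct non-homogeneous self-similar spectral measures. They proved instead that $\{x/2,(x+2)/4\}$ generates no spectral measure, and that $\{x/2,(x+2)/3\}$ generates none when the first weight lies in $[1/3,5/6]$. They conjecture that two maps with positive ratios $r_1\ne r_2$ and $r_1+r_2<1$ never generate one.

The existence problem has to be posed for the measure and not for the IFS. Indeed, if one map $f_1$ of a homogeneous IFS is replaced by all the compositions $f_1\circ f_i$, the ratios become unequal while the measure stays the same.

\begin{question}\label{q}
Is there a singular continuous self-similar spectral measure on $\R$ that is not homogeneous?
\end{question}

We show that there is. Fix integers $q$ and $N$ with
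\begin{equation}\label{par}
q\ge6,\qquad q\equiv2\pmod4,\qquad 2q\mid N,\qquad N\ge6q.
\end{equation}
Put
\[
\cA_0=\{\pm3,\pm5,\dots,\pm(q-1)\},\qquad
B=\{b\in\cA_0:b\equiv3\ (\mathrm{mod}\ 4)\}\cup\{2q-1\}.
\]
For $a\in\cA_0$, let $t_a=2+a/N$ if $a=\pm3$, and $t_a=a/N$ otherwise. Consider the IFS
\begin{equation}\label{ifs}
x\mapsto\pm\frac{x+2q-1}{N},\qquad\quad
x\mapsto t_a\pm\frac{x+b}{N^2}\quad(a\in\cA_0,\ b\in B).
\end{equation}
The first two maps have weight $1/q$, and the other $q(q-2)$ maps have weight $1/q^2$. The following is our main theorem.

\begin{theorem}\label{main}
Assume \eqref{par}, and let $\mu$ be the self-similar measure of \eqref{ifs}.
\begin{enumerate}[\rm(i)]
\item The IFS satisfies the SSC, and $\mu$ is singular continuous of dimension $s=\log q/\log N$.
\item The measure $\mu$ is spectral, with spectrum
\[
\Lambda=\frac N{2q}\Big\{\sum_{i=1}^n l_iN^{i-1}:n\ge1,\ l_i\in D_q\Big\}.
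\]
\item The measure $\mu$ is singular with respect to every homogeneous self-similar measure, whatever its ratio, weights and overlaps.
\item If $\mu=\mu_1*\mu_2$ with probability measures $\mu_1$ and $\mu_2$, then one of them is a point mass.
\end{enumerate}
\end{theorem}

\noindent{\bf Method and remarks.}
\begin{enumerate}[\rm(1)]
\item The starting point is the regrouping argument of Liu, Wang and Zheng \cite[Section 3.2]{LWZ}; see also \cite{LagW,AL} for product-form digit sets. They move one direct summand of the digit set to another scale and combine it with the digits there. This reveals a Hadamard structure that the original IFS does not show. We run the argument backwards, and on only a part of the digits. We begin with a Hadamard structure and move a summand of that part to the adjacent scale. Some pieces of the measure are then copies of the whole after one step, while others become copies only after two.

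\item The measure in Theorem \ref{main} is the law of a base $N$ expansion in which each digit may be altered by the next one. Given the later digits, a digit still runs uniformly through a fixed set of residues modulo $2q$. This property replaces the infinite product formula for $\widehat\mu$, which is unavailable by (iv).

\item Take $N=2q(\lceil q^\theta\rceil+2)$ with $\theta>0$ and let $q\to\infty$. Then $s\to1/(1+\theta)$, so the dimensions are dense in $(0,1)$.

\item Our systems have many maps, and the moduli of their ratios are powers of one number. We do not decide the two-map conjecture of \cite{MW2}, nor whether a singular example can have logarithmically incommensurable ratios.
\end{enumerate}

The smallest parameters, $q=6$ and $N=36$, give the following case.

\begin{example}
Give weight $1/6$ to the two maps $\pm(x+11)/36$, and weight $1/36$ to the twenty-four maps
\[
\frac{a}{36}\pm\frac{x+b}{36^2},\qquad a\in\{-5,5,69,75\},\quad b\in\{-5,3,11\}.
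\]
The resulting measure has dimension $1/2$ and is not homogeneous. The finite sums $3\sum_{i\ge0}l_i36^i$ with $l_i\in D_6$ form a spectrum.
\end{example}

\subsection{Positive ratios and product-form digit sets}

The IFS \eqref{ifs} uses reflections and has only two scales. Our second theorem answers Question \ref{q} without reflections. It also shows that spectrality puts no bound on the number of scales that are needed.

\begin{theorem}\label{second}
For every $k\ge1$ there are an integer $N\ge2$ and a singular continuous measure $\mu$ on $\R$ with the following properties.
\begin{enumerate}[\rm(i)]
\item It is generated by an IFS with the SSC whose set of ratios is $\{N^{-1},N^{-2},\dots,N^{-(k+1)}\}$.
\item It is spectral.
\item In every IFS whose attractor is the support of $\mu$, the moduli of the ratios take at least $k+1$ different values.
\end{enumerate}
For each $k$, the dimensions of such measures are dense in $(0,1)$.
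\end{theorem}

Overlaps and negative ratios are allowed in (iii). Each of these measures is the average of two translates of a homogeneous measure, whose digit set is a union of product-form blocks. Hence parts (iii) and (iv) of Theorem \ref{main} fail for them, and neither theorem contains the other. Self-similarity of unions of translates has been studied, as a question about sets, by Wang \cite{W}. The study of all the IFSs that generate a given set goes back to Feng and Wang \cite{FW}.

Section \ref{s2} collects the tools. Theorem \ref{main} is proved in Section \ref{s3}, and Theorem \ref{second} in Section \ref{s4}.

\section{Preliminaries}\label{s2}

We write $\widehat\mu(\xi)=\int e(\xi x)\,d\mu(x)$. The point mass at $t$ is $\delta_t$, and $\delta_A=(\#A)^{-1}\sum_{a\in A}\delta_a$ for a finite set $A$. Disjoint unions are denoted by $\sqcup$.

Suppose that an IFS satisfies the SSC and has weights $p_i=|r_i|^s$. Then its attractor $E$ has dimension $s$, and its measure is the normalized restriction of the Hausdorff measure $\mathcal H^s$ to $E$ \cite{H}. In particular, this measure vanishes on sets of Hausdorff dimension less than $s$, and it is singular continuous if $0<s<1$.

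The next two results are needed only in Section \ref{s4}.

\begin{theorem}[\cite{JP}]\label{jp}
A countable set $\Lambda$ is a spectrum of a compactly supported probability measure $\mu$ if and only if $\sum_{\lambda\in\Lambda}|\widehat\mu(\xi+\lambda)|^2=1$ for all $\xi\in\R$.
\end{theorem}

\begin{theorem}[\cite{LW}]\label{lw}
Let $N\ge2$ be an integer, and let $D,L\subset\Z$ be finite sets of equal cardinality with $\widehat{\delta_D}((l-l')/N)=0$ for all distinct $l,l'\in L$. Suppose that $\gcd(D-D)=1$ and $0\in L\subset[2-N,N-2]$. Then the finite sums $\sum_{i\ge0}l_iN^i$, $l_i\in L$, form a spectrum of the equally weighted self-similar measure of $\{(x+d)/N\}_{d\in D}$.
\end{theorem}

We also need an elementary case of the logarithmic commensurability found in \cite{FW,EKM}.

\begin{lemma}\label{log}
Let $0<a<b<Na$. Suppose that all sufficiently small positive distances between points of $E\subset\R$ lie in $\bigcup_{j\in\Z}N^{-j}[a,b]$. Let $F\subset E$ have at least two points, and let $f(x)=rx+t$ satisfy $0<|r|<1$ and $f(F)\subset F$. Then $\log_N|r|$ is rational.
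\end{lemma}

\begin{proof}
If $d>0$ is a distance in $F$, then so is $|r|^nd$ for every $n$. Hence for large $n$ the numbers $\log_Nd+n\log_N|r|$ lie, modulo $1$, in a fixed closed arc of length less than $1$. This is impossible for an irrational rotation.
\end{proof}

\section{Spectrality of self-similar measures with two scales}\label{s3}

We assume \eqref{par} throughout this section. We define a measure by a digit expansion and identify it with the measure of \eqref{ifs}. We then prove spectrality and non-homogeneity separately.

\subsection{The self-similarity}

Put $g=2q-1$, $h=2q+1$ and $\cA=\cA_0\cup\{\pm g\}$, so that $\#\cA=q$. Let $\Omega$ be the space of sequences $\omega=(\omega_1,\omega_2,\dots)$ in $\cA$, with the uniform product measure $\PP$ and the shift $\sigma$. Let $\tau(\omega)=1$ if $\omega_1=\pm3$, and $\tau(\omega)=0$ otherwise. Define the \emph{digits} of $\omega$ by $c_0(\omega)=2\tau(\omega)$ and, for $j\ge1$,
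\[
c_j(\omega)=
\begin{cases}
h\operatorname{sgn}(\omega_j),& |\omega_j|=g\text{ and }|\omega_{j+1}|=3,\\
\omega_j,&\text{otherwise}.
\end{cases}
\]
Set
\[
P(\omega)=\sum_{j\ge1}c_j(\omega)N^{-j},\qquad \Pi(\omega)=c_0(\omega)+P(\omega),
\]
and
\[
K=P(\Omega),\qquad E=\Pi(\Omega),\qquad \mu_0=P_*\PP,\qquad \mu=\Pi_*\PP .
\]
By \eqref{par},
\begin{equation}\label{eta}
|P(\omega)|\le\frac{h}{N-1}\le\frac{2q+1}{6q-1}\le\frac{13}{35}<\frac38 .
\end{equation}

For $j\geq1$ the digit $c_j$ determines $\omega_j$. So if $\omega\ne\omega'$, there is a first index $j\ge0$ at which their digits differ. The difference $\gamma=|c_j(\omega)-c_j(\omega')|$ belongs to $\{2,4,\dots,2h\}$, and \eqref{eta} gives
\begin{equation}\label{dist}
|\Pi(\omega)-\Pi(\omega')|\in I_{j,\gamma}:=N^{-j}\big[\gamma-\tfrac34,\gamma+\tfrac34\big].
\end{equation}
Thus $\Pi$ is injective, and the same estimate shows that $P$ is injective. Since
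\begin{equation}\label{gap}
2h+\tfrac34<\tfrac54N,
\end{equation}
the intervals $I_{j,\gamma}$ are pairwise disjoint.

The regrouping rests on the following identity, in which $\mu^-$ is the image of $\mu$ under $x\mapsto-x$.

\begin{lemma}\label{exch}
We have $K\sqcup(K+2)=E\sqcup(2-E)$ and $\mu_0+\delta_2*\mu_0=\mu+\delta_2*\mu^-$.
\end{lemma}

\begin{proof}
Let $X=P(\{\tau=1\})$ and $Y=P(\{\tau=0\})$, and let $\alpha$ and $\beta$ be the restrictions of $\mu_0$ to $X$ and $Y$. These sets and measures are symmetric about $0$, because $P(-\omega)=-P(\omega)$ and $\tau(-\omega)=\tau(\omega)$. The sets $X,Y,X+2,Y+2$ are pairwise disjoint, by injectivity and \eqref{eta}. Both claims now follow from
\begin{align*}
K&=X\sqcup Y,& E&=(X+2)\sqcup Y,& 2-E&=X\sqcup(Y+2),\\
\mu_0&=\alpha+\beta,& \mu&=\delta_2*\alpha+\beta,& \delta_2*\mu^-&=\alpha+\delta_2*\beta.\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{ss}
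The IFS \eqref{ifs} satisfies the SSC. Its attractor is $E$ and its self-similar measure is $\mu$.
\end{proposition}

\begin{proof}
Write $\phi_b^\pm(x)=\pm(x+b)/N$. If $\omega_1=a\in\cA_0$, then $P(\omega)=\phi_a^+(P(\sigma\omega))$. If $\omega_1=\pm g$, then $P(\omega)=\phi_g^\pm(\Pi(\pm\sigma\omega))$. Splitting according to $\omega_1$, we get
\begin{equation}\label{first}
\mu_0=\frac1q\sum_\pm(\phi_g^\pm)_*\mu+\frac1q\sum_{a\in\cA_0}(\phi_a^+)_*\mu_0 .
\end{equation}
The terms have disjoint supports, since $P$ is injective.

Let $B_0=B\setminus\{g\}$. As $q\equiv2\pmod4$, we have
\[
\cA_0=B_0\oplus\{0,2\},\qquad -B_0-2=B_0 .
\]
Apply $\phi_b^+$ to the identities of Lemma \ref{exch}. Since $\phi_b^+(2-x)=\phi^-_{-b-2}(x)$, we obtain
\[
(\phi_b^+)_*\mu_0+(\phi_{b+2}^+)_*\mu_0=(\phi_b^+)_*\mu+(\phi_{-b-2}^-)_*\mu\qquad(b\in B_0),
\]
where the two terms on the right have disjoint supports. Hence \eqref{first} becomes
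\begin{equation}\label{regroup}
\mu_0=\frac1q\sum_{b\in B}\sum_\pm(\phi_b^\pm)_*\mu ,
\end{equation}
again with disjoint supports.

Now put $\psi_a(x)=t_a+x/N$. Splitting $\Pi$ according to $\omega_1$ gives
\[
\mu=\frac1q\sum_\pm(\phi_g^\pm)_*\mu+\frac1q\sum_{a\in\cA_0}(\psi_a)_*\mu_0 ,
\]
with disjoint supports because $\Pi$ is injective. Substitute \eqref{regroup} into the last sum. The maps $\phi_g^\pm$ and $\psi_a\circ\phi_b^\pm$ are exactly those of \eqref{ifs}. They occur with the stated weights, and their images of $E=\operatorname{supp}\mu$ partition $E$.
\end{proof}

The weights are $q^{-1}=N^{-s}$ and $q^{-2}=N^{-2s}$. Theorem \ref{main}(i) follows.

\subsection{The spectrality}

Let $\Lambda_n=\frac N{2q}(D_q\oplus ND_q\oplus\dots\oplus N^{n-1}D_q)$. This is a set of $q^n$ integers, and $\Lambda$ is the increasing union of the $\Lambda_n$. The partial sum $\sum_{j=1}^nc_j(\omega)N^{-j}$ depends only on $w=(\omega_1,\dots,\omega_n)$ and on $\epsilon=\tau(\sigma^n\omega)$. Denote it by $P_n^\epsilon(w)$. For every integer $\lambda$,
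\begin{equation}\label{split}
e(\lambda\Pi(\omega))=e\big(\lambda P_n^\epsilon(w)\big)\,e\big(\lambda N^{-n}P(\sigma^n\omega)\big).
\end{equation}

\begin{lemma}\label{finite}
For each $\epsilon\in\{0,1\}$, the functions $e(\lambda P_n^\epsilon)$, $\lambda\in\Lambda_n$, form an orthonormal basis of $L^2(\cA^n)$ with the uniform probability measure.
\end{lemma}

\begin{proof}
By counting dimensions, it suffices to prove orthogonality. For distinct $\lambda,\lambda'\in\Lambda_n$ write
\[
\lambda-\lambda'=\frac{N^i}{2q}(l+Nz),\qquad 1\le i\le n,\quad 0<|l|<q,\quad z\in\Z .
\]
Consider the terms $(\lambda-\lambda')c_jN^{-j}$ for $1\le j\le n$. Those with $j<i$ are integers. Those with $j>i$ do not depend on $w_i$. The term with $j=i$ is congruent to $lc_i/(2q)$ modulo $1$.

Fix all the coordinates of $w$ except $w_i$. Then $c_i$ runs through $\cA_0\cup\{\pm g\}$ or through $\cA_0\cup\{\pm h\}$. Each of these sets contains every odd residue modulo $2q$ exactly once. The sum of $e((\lambda-\lambda')P_n^\epsilon(w))$ over $w_i$ is therefore a multiple of $\sum_{r\in D_q}e(lr/q)=0$.
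\end{proof}

As in Strichartz \cite{S}, we deduce completeness from a uniform bound on the tails. Here two different finite bases occur at each level, and we must show that their contributions cannot cancel.

\begin{theorem}\label{spec}
The set $\Lambda$ is a spectrum of $\mu$.
\end{theorem}

\begin{proof}
The map $f\mapsto f\circ\Pi$ is an isometry of $L^2(\mu)$ into $L^2(\PP)$. So it is enough to show that the functions $u_\lambda=e(\lambda\Pi)$, $\lambda\in\Lambda$, form an orthonormal basis of $L^2(\PP)$. Orthonormality follows from \eqref{split} and Lemma \ref{finite}, by integrating first over $w$ with $\sigma^n\omega$ fixed.

Let $f$ depend only on the first $n$ coordinates. For $\lambda\in\Lambda_n$, formula \eqref{split} gives
\[
\langle f,u_\lambda\rangle=a_\lambda^0b_\lambda^0+a_\lambda^1b_\lambda^1,
\]
where
\[
a_\lambda^\epsilon=\big\langle f,e(\lambda P_n^\epsilon)\big\rangle_{L^2(\cA^n)},\qquad
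b_\lambda^\epsilon=\int_{\{\tau=\epsilon\}}e(-\lambda N^{-n}P)\,d\PP .
\]
By Lemma \ref{finite}, both $(a_\lambda^0)$ and $(a_\lambda^1)$ have norm $\|f\|$ in $\ell^2(\Lambda_n)$.

Clearly $|b_\lambda^1|\le\PP(\tau=1)=2/q\le1/3$. To estimate $b_\lambda^0$, note that
\[
0\le\lambda N^{-n}\le\frac{q-1}{2q}\cdot\frac N{N-1}\le\frac{3(q-1)}{6q-1}.
\]
Together with \eqref{eta}, this yields
\[
|\lambda N^{-n}P|\le\theta:=\frac{3(q-1)(2q+1)}{(6q-1)^2}<\frac16 .
\]
Hence $|b_\lambda^0|\ge\operatorname{Re}b_\lambda^0\ge\frac23\cos2\pi\theta$. The triangle inequality in $\ell^2(\Lambda_n)$ now gives
\[
\Big(\sum_{\lambda\in\Lambda}|\langle f,u_\lambda\rangle|^2\Big)^{1/2}\ge\kappa\|f\|,\qquad
\kappa=\frac{2\cos2\pi\theta-1}{3}>0 .
\]
The left side is the norm of the projection of $f$ onto the closed span of the $u_\lambda$, and $\kappa$ does not depend on $n$. By density, the inequality holds for all $f\in L^2(\PP)$. Thus no nonzero $f$ is orthogonal to all the $u_\lambda$.
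\end{proof}

\subsection{The non-homogeneity}

Since $\Pi$ is injective, we may regard the digits $c_j$ as functions on $E$. For distinct $x,x'\in E$, let $j(x,x')$ be the first index at which their digits differ, and let $\gamma(x,x')$ be the absolute difference of those digits. For $S\subset E$ with at least two points, put
\[
j(S)=\min_{x\ne x'\in S}j(x,x'),\qquad
\Gamma(S)=\{\gamma(x,x'):x\neq x'\in S,\ j(x,x')=j(S)\}.
\]

\begin{lemma}\label{pattern}
Let $S\subset E$ have at least two points, and let $j=j(S)$.
\begin{enumerate}[\rm(i)]
\item If $S'=\pm N^{-n}S+t$ is contained in $E$, where $n\ge0$ is an integer, then $j(S')=j+n$ and $\Gamma(S')=\Gamma(S)$.
\item If $c_j(x)=h$ for some $x\in S$, then $\Gamma(S)\ne\{6\}$.
\item If $j\ge1$ and $c_{j-1}(x)\in\{2,h\}$ for some $x\in S$, then $\Gamma(S)=\{6\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The intervals in \eqref{dist} are disjoint, so $|x-x'|$ determines $j(x,x')$ and $\gamma(x,x')$. It remains to note that $N^{-n}I_{i,\gamma}=I_{i+n,\gamma}$.

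(ii) All points of $S$ share their digits of index less than $j$, and some $x'\in S$ has $c_j(x')\ne h$. Neither $h+6$ nor $h-6$ is a digit, because $h$ is the largest digit and $q-1<h-6<g$. So $\gamma(x,x')\ne6$.

(iii) Every point of $S$ has the same digit $c_{j-1}$. By definition, the digits $2$ and $h$ can only be followed by $3$ or $-3$.
\end{proof}

\begin{proposition}\label{drop}
Every homogeneous self-similar set $F\subset E$ satisfies $\dim_HF<s$.
\end{proposition}

\begin{proof}
We may assume that $F$ has at least two points. By \eqref{dist} and \eqref{gap}, Lemma \ref{log} applies with $a=5/4$ and $b=2h+3/4$. After replacing the homogeneous IFS of $F$ by an iterate, we may therefore assume that its ratios are $\pm N^{-\ell}$ for an integer $\ell\ge2$.

For every $n\ge1$, each $x\in F$ lies in a set $S=\pm N^{-n\ell}F+t\subset F$. Lemma \ref{pattern}(i) gives $j(S)=j(F)+n\ell$ and $\Gamma(S)=\Gamma(F)$. If $\Gamma(F)=\{6\}$, then $c_{j(F)+n\ell}(x)\ne h$ by Lemma \ref{pattern}(ii). If $\Gamma(F)\ne\{6\}$, then $c_{j(F)+n\ell-1}(x)\ne h$ by Lemma \ref{pattern}(iii). In either case there is $j_1\ge1$ such that every $\omega\in\Pi^{-1}(F)$ satisfies
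\[
(\omega_j,\omega_{j+1})\ne(g,3)\qquad\text{for }j=j_1,\ j_1+\ell,\ j_1+2\ell,\dots
\]
These sequences have at most $q^{j_1-1}(q^\ell-1)^n$ different initial words of length $j_1-1+n\ell$. Each such word determines a subset of $E$ of diameter $O(N^{-n\ell})$. Therefore
\[
\dim_HF\le\frac{\log(q^\ell-1)}{\ell\log N}<s.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Parts (i) and (ii) follow from Proposition \ref{ss} and Theorem \ref{spec}.

(iii) Let $\nu$ be generated by a homogeneous IFS $\{f_i\}$ with attractor $F$. If $F$ is a point or $\nu(E)=0$, there is nothing to prove. Otherwise we show that $E$ contains a similar copy of $F$.

Realize $\nu$ as the law of $\lim_n f_{i_1}\circ\dots\circ f_{i_n}(0)$, with independent indices. Given $i_1,\dots,i_n$, the conditional law of this point is $(f_{i_1}\circ\dots\circ f_{i_n})_*\nu$. Since $\nu(E)>0$, the martingale convergence theorem provides $n$-fold compositions $G_n$ of the $f_i$ such that $(G_n)_*\nu(E)\to1$. For large $n$, choose integers $k_n\ge0$ and $z_n$ such that $H_n=N^{k_n}G_n-z_n$ satisfies
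\[
\frac1{5N}<\operatorname{diam}H_n(F)\le\frac15,\qquad H_n(0)\in[0,1).
\]
Along a subsequence, $H_n$ converges to an invertible affine map $H$.

The set $W=E+\Z=K+\Z$ is closed. It satisfies $NW\subset W$, because $NP(\omega)=c_1(\omega)+P(\sigma\omega)$. Hence
\[
(H_n)_*\nu(W)\ge(G_n)_*\nu(E)\longrightarrow1 .
\]
Weak convergence gives $H_*\nu(W)=1$, and so $H(F)\subset W$. By \eqref{eta}, distinct integer translates of $K$ are at distance at least $1/4$. Thus $H(F)$ lies in one of them. Since $(K+5)/N\subset E$, the set $E$ contains a similar copy of $F$.

Proposition \ref{drop} now gives $\dim_HF<s$. Hence $\mu(F)=0$, while $\nu(F)=1$.

(iv) Suppose that the supports $S_1$ and $S_2$ of the two factors both have at least two points. They are compact, and $E=S_1+S_2$. So for $i=1,2$, the set $E$ is a union of translates of $S_i$. By Lemma \ref{pattern}(i), these translates have a common index $j_i$ and a common set $\Gamma_i$.

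If $j_i\ge1$, then one of the translates contains a point with $c_{j_i}=h$, and one contains a point with $c_{j_i-1}\in\{2,h\}$. Lemma \ref{pattern} then gives both $\Gamma_i\ne\{6\}$ and $\Gamma_i=\{6\}$. Hence $j_1=j_2=0$.

The points of $E$ with $c_0=0$ lie in $[-3/8,3/8]$. Those with $c_0=2$ lie in $[17/9,19/9]$, since $c_1=\pm3$ and $N\ge36$. It follows that $\operatorname{diam}S_i>3/2$ for $i=1,2$, while $\operatorname{diam}E<5/2$. This contradicts $\operatorname{diam}E=\operatorname{diam}S_1+\operatorname{diam}S_2$.
\end{proof}

\section{Spectrality of self-similar measures with many scales}\label{s4}

We now prove Theorem \ref{second}. The notation is independent of Section \ref{s3}. Fix $k\ge1$, and choose odd integers $M$ and $m$ with
\[
M\ge(2k+3)3^k,\qquad M\mid m,\qquad m>5M .
\]
Put $N=2m$. For $0\le i\le k$, let
\[
v_i=(2i+1)3^k,\qquad F_i=3^iD_{3^{k-i}},\qquad C_i=F_i\oplus m3^iD_2 .
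\]
Thus $F_k=\{0\}$. We write $A=C_k=\{0,m3^k\}$. Set
\[
V=\bigsqcup_{i=0}^k(v_i+F_i)\subset D_M,\qquad U=V\sqcup\big(M+(D_M\setminus V)\big).
\]
Then $U\subset[0,2M)$ is a complete residue system modulo $M$. Define the \emph{type} of $u\in U$ by $\iota(u)=i$ for $u\in v_i+F_i$, and by $\iota(u)=k$ for $u\notin V$. Elements of different types are more than $3^k$ apart, and
\begin{equation}\label{isol}
U\cap[v_i-3^k,v_i+3^k]=v_i+F_i\qquad(0\le i\le k).
\end{equation}

Our digit set is
\[
D=\{u+\epsilon m3^{\iota(u)}:u\in U,\ \epsilon\in\{0,1\}\}.
\]
Its $2M$ elements are distinct modulo $N$. It is a disjoint union of translates of the product-form sets $C_0,\dots,C_k$, and each of these occurs. Let $K$ and $\mu_0$ be the attractor and the equally weighted measure of $\{(x+d)/N\}_{d\in D}$. Define
\[
\mu=\delta_A*\mu_0,\qquad E=\operatorname{supp}\mu=A+K .
\]

Consider a point $x=a+\sum_{j\ge1}(u_j+\epsilon_jm3^{\iota(u_j)})N^{-j}$ of $E$, where $a\in A$. Moving the second summand of each digit to the preceding scale gives
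\begin{equation}\label{exp}
2x=\sum_{j\ge0}b_jN^{-j},\qquad b_0=2a+\epsilon_13^{\iota(u_1)},\quad
b_j=2u_j+\epsilon_{j+1}3^{\iota(u_{j+1})}\quad(j\ge1).
\end{equation}
For $j\ge1$ we have $0\le b_j<5M<N/2$. So \eqref{exp} is the unique base $N$ expansion of $2x$, and every tail $\sum_{i\ge1}b_{j+i}N^{-i}$ lies in $[0,1/2)$.

\begin{lemma}\label{sep}
The sets $K+z$, $z\in\Z$, are pairwise disjoint. Moreover, every distance in $(0,1/4]$ between points of $E$ lies in $\bigcup_{j\ge1}N^{-j}[1/4,5M/2]$.
\end{lemma}

\begin{proof}
Let $x,x'\in K$ satisfy $x-x'\in\Z$, and use \eqref{exp} with $a=a'=0$. Then $b_j=b_j'$ for $j\ge1$, and $b_0\equiv b_0'\pmod2$. Comparing parities gives $\epsilon_j=\epsilon_j'$ for all $j\ge1$. Hence $2|u_j-u_j'|<3^k$, so $u_j$ and $u_j'$ have the same type for all $j$. Now $b_j=b_j'$ gives $u_j=u_j'$, and so $x=x'$.

If $x,x'\in E$ and $0<|x-x'|\le1/4$, their expansions \eqref{exp} first differ at an index $j\ge1$. The bound on the tails gives $1/2<2N^j|x-x'|<5M$.
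\end{proof}

The three parts of Theorem \ref{second} are proved in the next three propositions.

\begin{proposition}\label{ss2}
There are nonempty finite sets $T_1,\dots,T_{k+1}\subset\Z$ such that $\mu$ is the self-similar measure of the maps
\[
x\mapsto N^{-\ell}(x+t)\qquad(1\le\ell\le k+1,\ t\in T_\ell)
\]
with weights $(2M)^{-\ell}$. This IFS satisfies the SSC.
\end{proposition}

\begin{proof}
For a finite set $C\subset\Z$, put $\cR(C)=NC\oplus D$ and $\nu_C=\sum_{c\in C}\delta_c*\mu_0$. Multiplication by $N$ carries $C+K$ to $\cR(C)+K$, and it carries $\nu_C$ to $(2M)^{-1}\nu_{\cR(C)}$. The operation $\cR$ takes translates to translates and disjoint unions to disjoint unions.

The set $\cR(C_i)$ is a disjoint union of translates of the sets $NF_i\oplus C_j$, where every $j\in\{0,\dots,k\}$ occurs. For $j<i$ we regard $NF_i\oplus C_j$ as a union of translates of $C_j$. For $j\ge i$ we regroup it. With $n=3^{k-j}$, we have $F_i=3^iD_{3^{j-i}}\oplus F_j$ and
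\[
NF_j\oplus m3^jD_2=m3^j(2D_n\oplus D_2)=m3^j(D_n\oplus nD_2)=m3^jD_n\oplus A .
\]
So for $j\geq i$, the set $NF_i\oplus C_j$ is a disjoint union of translates of $A$. Consequently $\cR(C_i)$ is a disjoint union of translates of $A$ and of $C_0,\dots,C_{i-1}$, and each of these occurs.

Start from $G_0=A=C_k$. By induction, we obtain decompositions
\[
\cR(G_{\ell-1})=(T_\ell\oplus A)\sqcup G_\ell\qquad(1\le\ell\le k+1).
\]
Here $T_\ell\ne\emptyset$, the set $G_\ell$ is a disjoint union of translates of $C_0,\dots,C_{k-\ell}$ in which each of these occurs, and $G_{k+1}=\emptyset$. By Lemma \ref{sep},
\[
G_{\ell-1}+K=\bigsqcup_{t\in T_\ell}N^{-1}(E+t)\ \sqcup\ N^{-1}(G_\ell+K).
\]
Iterating gives $E=\bigsqcup_\ell\bigsqcup_{t\in T_\ell}N^{-\ell}(E+t)$. The same decompositions apply to the measures $\nu_{G_\ell}$, with a factor $(2M)^{-1}$ at each step. Since $\nu_A=2\mu$, the weights are as stated.
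\end{proof}

The last step of the next proof is the one used in \cite[Section 3.2]{LWZ}; see also \cite{HLL}.

\begin{proposition}\label{spec2}
The measure $\mu$ is spectral.
\end{proposition}

\begin{proof}
Let $L=D_2\oplus(N/M)D_M$. Then $\#L=2M$ and $0\in L\subset[0,N-2]$. For an integer $l$,
\[
\widehat{\delta_D}(l/N)=\frac{1+(-1)^l}{2M}\sum_{u\in U}e(ul/N).
\]
Since $N/M$ is even, a nonzero difference of elements of $L$ is either odd or equal to $rN/M$ with $0<|r|<M$. The expression above vanishes in both cases, the second because $U$ is a complete residue system modulo $M$. Also $\gcd(D-D)=1$, since $D$ contains $v_0$ and $v_0+1$. By Theorem \ref{lw}, $\mu_0$ has a spectrum $\Lambda_0\subset\Z$.

The set $\Lambda_1=\{0,1/(N3^k)\}$ is a spectrum of $\delta_A$, and $\widehat{\delta_A}$ has period $1$. By Theorem \ref{jp},
\[
\sum_{\gamma\in\Lambda_1}\sum_{\lambda\in\Lambda_0}|\widehat\mu(\xi+\gamma+\lambda)|^2
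=\sum_{\gamma\in\Lambda_1}|\widehat{\delta_A}(\xi+\gamma)|^2\sum_{\lambda\in\Lambda_0}|\widehat{\mu_0}(\xi+\gamma+\lambda)|^2=1
\]
for all $\xi$. Hence $\Lambda_1\oplus\Lambda_0$ is a spectrum of $\mu$.
\end{proof}

\begin{proposition}\label{many}
In every IFS with attractor $E$, the moduli of the ratios include $k+1$ consecutive powers of $1/N$.
\end{proposition}

\begin{proof}
For $r>0$, consider the closed set
\[
E(r)=\{x\in E:\ x+rm3^k\in E\ \text{ or }\ x-rm3^k\in E\}.
\]
Since $E=K\cup(K+m3^k)$, we have $E(1)=E$. So a map $f$ of the IFS whose ratio has modulus $r$ satisfies $f(E)\subset E(r)$. Therefore $E$ is covered by the sets $E(r)$, as $r$ runs through the finitely many moduli.

By Lemmas \ref{log} and \ref{sep}, each modulus $r$ is a rational power of $N$. Since $N\equiv2\pmod4$, either $r=N^{-\ell}$ with an integer $\ell\ge1$, or $r$ is irrational.

\medskip
\noindent\textbf{Step 1: if $r$ is irrational, then $E(r)$ is nowhere dense in $E$.}
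It suffices to show that the closed set $E\cap(E-t)$ has empty interior in $E$ when $t$ is irrational. Otherwise it contains a set $N^{-n}(z+K)$ with $n\ge1$ and $z\in\Z$. Put $W=K+\Z$. Since $N^nE\subset W$, we get $W+N^nt\subset W$. The set $W$ is closed, nonempty and $1$-periodic, so $W=\R$. But $K$ has Lebesgue measure zero, because $\#D<N$. This is a contradiction.

\medskip
\noindent\textbf{Step 2: the rational moduli.}
Let $R$ be the set of integers $\ell\geq1$ such that $N^{-\ell}$ is one of the moduli. By Step 1, the closed set $\bigcup_{\ell\in R}E(N^{-\ell})$ is dense in $E$, and hence it equals $E$.

Suppose that $R$ does not contain $k+1$ consecutive integers. Put $i_0=k$ and, for $\ell\ge1$,
\[
i_\ell=\begin{cases}i_{\ell-1}-1,&\ell\in R,\\ k,&\ell\notin R.\end{cases}
\]
Then $0\le i_\ell\le k$ for all $\ell$. The point $x=\sum_{j\ge1}v_{i_j}N^{-j}$ lies in $E$, and its expansion \eqref{exp} has $b_0=0$ and $b_j=2v_{i_j}$ for $j\geq1$.

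For some $\ell\in R$ we have $x\in E(N^{-\ell})$. Thus there is $x'\in E$ with
\[
2x'=2x\pm3^kN^{-(\ell-1)} .
\]
We use primes for the quantities in \eqref{exp} that belong to $x'$. Since $0\le2v_i\pm3^k<5M$ for every $i$, no carry occurs. Hence
\[
b'_{\ell-1}=b_{\ell-1}\pm3^k,\qquad b'_\ell=2v_{i_\ell}.
\]
As $b'_\ell$ is even, we have $\epsilon'_{\ell+1}=0$ and $u'_\ell=v_{i_\ell}$. As $b'_{\ell-1}$ is odd, we have $\epsilon'_\ell=1$.

If $\ell=1$, then $i_1=k-1$, and we get $\pm3^k=2a'+3^{k-1}$ with $2a'\in\{0,N3^k\}$. This is impossible.

If $\ell\ge2$, then
\[
u'_{\ell-1}-v_{i_{\ell-1}}=\frac{\pm3^k-3^{i_\ell}}2 .
\]
This number has modulus at most $3^k$. By \eqref{isol} it belongs to $F_{i_{\ell-1}}$, so it is divisible by $3^{i_{\ell-1}}=3^{i_\ell+1}$. But $i_\ell<k$, so the right side is not divisible by $3^{i_\ell+1}$. This contradiction proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
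Parts (i), (ii) and (iii) are Propositions \ref{ss2}, \ref{spec2} and \ref{many}. The weights in Proposition \ref{ss2} equal $N^{-\ell s}$, where $s=\log(2M)/\log(2m)\in(0,1)$. So $\mu$ is singular continuous of dimension $s$. Finally, fix $\theta>0$, and let $m/M$ be the least odd integer exceeding $M^\theta+5$. Then $s\to1/(1+\theta)$ as $M\to\infty$. Hence the dimensions are dense in $(0,1)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} L.-X. An and C.-K. Lai, Product-form Hadamard triples and its spectral self-similar measures, \emph{Adv. Math.} 431 (2023), 109257.

\bibitem{AW} L.-X. An and C. Wang, On self-similar spectral measures, \emph{J. Funct. Anal.} 280 (2021), 108821.

\bibitem{D} X.-R. Dai, When does a Bernoulli convolution admit a spectrum?, \emph{Adv. Math.} 231 (2012), 1681--1693.

\bibitem{DHLau} X.-R. Dai, X.-G. He and K.-S. Lau, On spectral $N$-Bernoulli measures, \emph{Adv. Math.} 259 (2014), 511--531.

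\bibitem{DHL} D. E. Dutkay, J. Haussermann and C.-K. Lai, Hadamard triples generate self-affine spectral measures, \emph{Trans. Amer. Math. Soc.} 371 (2019), 1439--1481.

\bibitem{EKM} M. Elekes, T. Keleti and A. M\'ath\'e, Self-similar and self-affine sets: measure of the intersection of two copies, \emph{Ergodic Theory Dynam. Systems} 30 (2010), 399--440.

\bibitem{FW} D.-J. Feng and Y. Wang, On the structures of generating iterated function systems of Cantor sets, \emph{Adv. Math.} 222 (2009), 1964--1981.

\bibitem{F} B. Fuglede, Commuting self-adjoint partial differential operators and a group theoretic problem, \emph{J. Funct. Anal.} 16 (1974), 101--121.

\bibitem{HLL} X.-G. He, C.-K. Lai and K.-S. Lau, Exponential spectra in $L^2(\mu)$, \emph{Appl. Comput. Harmon. Anal.} 34 (2013), 327--338.

\bibitem{H} J. E. Hutchinson, Fractals and self-similarity, \emph{Indiana Univ. Math. J.} 30 (1981), 713--747.

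\bibitem{JP} P. E. T. Jorgensen and S. Pedersen, Dense analytic subspaces in fractal $L^2$-spaces, \emph{J. Anal. Math.} 75 (1998), 185--228.

\bibitem{LW} I. \L aba and Y. Wang, On spectral Cantor measures, \emph{J. Funct. Anal.} 193 (2002), 409--420.

\bibitem{LagW} J. C. Lagarias and Y. Wang, Integral self-affine tiles in $\R^n$. I. Standard and nonstandard digit sets, \emph{J. London Math. Soc.} (2) 54 (1996), 161--179.

\bibitem{LM} N. Lev and M. Matolcsi, The Fuglede conjecture for convex domains is true in all dimensions, \emph{Acta Math.} 228 (2022), 385--420.

\bibitem{LiuW} J.-C. Liu and J.-J. Wang, A class of spectral measures with $m$-alternate contraction ratios in $\R$, arXiv:2510.27322.

\bibitem{LWZ} J.-C. Liu, J.-J. Wang and J. Zheng, Spectrality of product-form self-similar measures and tiles, arXiv:2603.21031.

\bibitem{Lu} Z.-Y. Lu, Integer reciprocal contraction ratios of self-similar spectral measures, arXiv:2611.38773.

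\bibitem{MW1} Y.-Q. Mao and Z.-Y. Wu, On the spectrality of the non-homogeneous golden-mean self-similar measure, arXiv:2609.04701.

\bibitem{MW2} Y.-Q. Mao and Z.-Y. Wu, On the spectrality of non-homogeneous self-similar measures, arXiv:2611.18106.

\bibitem{S} R. S. Strichartz, Mock Fourier series and transforms associated with certain Cantor measures, \emph{J. Anal. Math.} 81 (2000), 209--238.

\bibitem{T} T. Tao, Fuglede's conjecture is false in 5 and higher dimensions, \emph{Math. Res. Lett.} 11 (2004), 251--258.

\bibitem{W} Z. Wang, Self-similarity of unions of self-similar sets and their translations, arXiv:2605.01824.

\bibitem{Wu} H.-H. Wu, Spectral self-similar measures with alternate contraction ratios and consecutive digits, \emph{Adv. Math.} 443 (2024), 109585.

\end{thebibliography}

\end{document}
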